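# A short proof of Shao's Bombieri–Vinogradov theorem for the Möbius function and nilsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved that the Möbius and Liouville functions do not correlate with nilsequences in progressions to almost all moduli up to nearly $X^{1/2}$, even when the residue class and the nilsequence depend on the modulus. We give a shorter proof, with the same range, saving and exceptional set.

## 1. Introduction

We use the terminology of [GT1]. Fix $d,s\ge1$. A nilmanifold $G/\Gamma$ has *complexity at most $M$* if it has dimension at most $d$ and is equipped with a filtration of degree at most $s$ and an $M$-rational Mal'cev basis. Polynomial sequences are adapted to this filtration, and the Lipschitz norm includes the supremum norm. We write $q\sim Q$ for $Q\le q<2Q$.

**Theorem** (Shao [S, Theorem 1.2]). *Let $X,Q,A\ge2$ with $10Q^2\le X$, and let $f$ be the Möbius function $\mu$ or the Liouville function $\lambda$. For each $q\sim Q$, let $0\le a_q<q$ with $(a_q,q)=1$. Let $\psi_q(n)=\varphi_q(g_q(n)\Gamma_q)$, where $G_q/\Gamma_q$ has complexity at most $\log X$, $g_q$ is a polynomial sequence, and $\|\varphi_q\|_{\rm Lip}\le1$. Then*
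$$
S_q:=\sum_{\substack{n\le X\\ n\equiv a_q\ (\mathrm{mod}\ q)}}f(n)\,\psi_q\Big(\frac{n-a_q}{q}\Big)\ll_{A,d,s}\frac XQ\cdot\frac{\log\log X}{\log(X/Q^2)}
$$
*for all but at most $Q(\log X)^{-A}$ moduli $q\sim Q$.*

Together with the inverse theorem for the Gowers norms, this gives Gowers uniformity of $\mu$ and $\lambda$ in progressions to almost all moduli [S, Corollary 1.1].

### Previous work

The case $\psi_q=1$ follows from the Bombieri–Vinogradov theorem, and the case of bounded $Q$ from work of Green and Tao [GT2]. Granville and Shao [GS] applied the machinery of [S] to other multiplicative functions.

Shao and Teräväinen [ST] save any power of $\log X$ and also treat the primes. When the nilsequence depends on $q$, however, they require $Q\le X^{1/4-\varepsilon}$. Their result at level $1/2$ needs a fixed nilsequence, a fixed residue and well-factorable weights. To my knowledge, [S] contains the only previous proof of the theorem in its full range.

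### What is new

The contribution here is a simpler proof. We keep Shao's outline: factorization, Ramaré's identity, Cauchy–Schwarz, and equidistribution on a product of two nilmanifolds. We quote none of his lemmas, and our external inputs are among those he uses. Three changes remove most of the work.

1. **Only one polynomial coefficient is examined.** The type II estimate in [S, §4] recovers all coefficients of an obstruction by downward induction through nested sets of "typical" pairs of moduli. We select the highest coefficient that is not nearly rational and reach a contradiction from it alone (Lemma 2). There is no induction.

2. **Pairs of moduli with a large common factor are bounded trivially.** The two congruences produced by Cauchy–Schwarz are rarely compatible when $(q,q')$ is large. So we can work modulo $qq'$, which is linear in each modulus. This removes both the dyadic decomposition by $[q,q']$ and the divisor estimate for multiplicities of least common multiples [S, Lemma 4.1].

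3. **The modulus never changes in the minor arc term.** Shao passes to a subprogression with a new modulus. That step uses complete multiplicativity, and so needs a separate reduction from $\mu$ to $\lambda$ [S, Lemmas 2.2–2.4]. We subtract the major arc part of $\psi_q$ and, in the remainder, replace $f$ by a bounded bilinear approximant. This treats $\mu$ and $\lambda$ together, and one count covers all errors in Ramaré's identity.

Several ideas are borrowed. The use of Ramaré's identity [R] follows [MR], [G] and [S]. The compatibility condition modulo $(q,q')$ is familiar from the dispersion method; see [BFI] and [GS]. Lemma 1 is a form of Vinogradov's recurrence lemma (compare [GT1, Lemma 4.5]). Applying such a lemma to dilates of a nilsequence goes back to [GT2, §3]; see also [M, §7].

## 2. Standard tools

Write $[N]=\{1,\dots,\lfloor N\rfloor\}$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. In §§2–4, implied constants depend only on $d$ and $s$ unless indicated. The parameters $H$ and $M$ are at least $2$, so their powers absorb constant factors.

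For $\alpha\in\mathbb R$ and $U>0$, define the *height*
$$
h_U(\alpha)=\min_{r\in\mathbb Z,\ r\ge1}\big(r+U\|r\alpha\|\big).
$$
It is small when $\alpha$ is within about $1/U$ of a rational with small denominator. We have
$$
h_U(\alpha\pm\beta)\le h_U(\alpha)\,h_U(\beta), \tag{1}
$$
$$
h_U(m\alpha)\le c\,h_V(\alpha)\qquad\text{if } m\in\mathbb Z,\ c\ge1,\ |m|U\le cV. \tag{2}
$$
For (1), multiply the two denominators. For (2), keep the same denominator.

A polynomial sequence $g$ is *totally $\delta$-equidistributed on $[N]$* if
$$
\Big|\frac1{|P|}\sum_{n\in P}\varphi(g(n)\Gamma)-\int\varphi\Big|\le\delta\|\varphi\|_{\rm Lip}
$$
for every Lipschitz $\varphi$ and every progression $P\subset[N]$ with $|P|\ge\delta\lfloor N\rfloor$.

A *horizontal character* is a continuous homomorphism $\eta:G\to\mathbb R$ with $\eta(\Gamma)\subset\mathbb Z$. In Mal'cev coordinates it is given by an integer vector, whose supremum norm is denoted $|\eta|$. The composition $\eta(g(n))=\sum_{j=0}^s\alpha_jn^j$ is a real polynomial. Call $g$ *$H$-obstructed on $[N]$* if there is such an $\eta$ with
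$$
0<|\eta|\le H,\qquad h_{N^j}(\alpha_j)\le H\quad(1\le j\le s).
$$

**Fact A** (quantitative Leibman theorem). *Let $G/\Gamma$ have complexity at most $H$, and let $N\ge1$.*

*(i) If $g$ is not totally $H^{-1}$-equidistributed on $[N]$, then it is $H^{O(1)}$-obstructed on $[N]$.*

*(ii) If $g$ is $H$-obstructed on $[N]$, then it is not totally $H^{-O(1)}$-equidistributed on $[N]$.*

Part (i) is [GT1, Theorem 2.9], in the form given in [ST, Lemma 3.4 and Theorem 3.5]. For (ii), multiply the $s$ denominators to get $r\le H^s$ with $\|r\alpha_j\|\le H^sN^{-j}$ for $1\le j\le s$. The function $e^{2\pi ir\eta}$ has mean zero and Lipschitz norm $O(H^{s+1})$. Yet along $g$ it stays within $1/2$ of its first value on an initial segment of length $\gg N/H^s$.

Call $u:\mathbb Z\to\mathbb C$ an *$(M,B)$-minor sequence on $[N]$* if $u(n)=1_P(n)\varphi(g(n)\Gamma)$, where

- $P\subset[N]$ is a progression, possibly empty;
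- $G/\Gamma$ has complexity at most $M$, and $g$ is totally $M^{-B}$-equidistributed on $[N]$;
- $\int\varphi=0$, $\|\varphi\|_\infty\le2$ and $\|\varphi\|_{\rm Lip}\le M$.

**Fact B** (Green–Tao factorization). *Let $B,N\ge1$ and $M_0\ge2$. Let $\psi(n)=\varphi(g(n)\Gamma)$, where $G/\Gamma$ has complexity at most $M_0$ and $\|\varphi\|_{\rm Lip}\le1$. There are an integer $M\in[M_0,M_0^{O_B(1)}]$ and a partition of $[N]$ into progressions $P_1,\dots,P_M$, possibly empty and with common differences at most $M$, such that*
$$
\psi=\sum_{j\le M}c_j1_{P_j}+\sum_{j\le M}u_j+O(1/M_0)\quad\text{on }[N].
$$
*Here $|c_j|\le1$, and $u_j$ is $(M,B)$-minor on $[N]$ and supported on $P_j$.*

This is the reduction in [GT2, §2]; we recall how to read it off. For any $B_1$, [GT1, Theorem 1.19] gives an integer $M_1\in[M_0,M_0^{O_{B_1}(1)}]$ and a factorization $g=\varepsilon g'\gamma$. Here $\varepsilon$ is $(M_1,N)$-smooth, $\gamma$ is $M_1$-rational, $\gamma(n)\Gamma$ has period $t\le M_1$, and $g'$ is totally $M_1^{-B_1}$-equidistributed in an $M_1$-rational subnilmanifold $G'/\Gamma'$.

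Cut $[N]$ into $M_1^2$ intervals of diameter at most $N/M_1^2$, and cut these into classes modulo $t$. On each piece, $\varepsilon(n)$ is within $O(1/M_1)$ of one of its values $\varepsilon_0$, and $\gamma(n)\Gamma=\gamma_0\Gamma$ for some $\gamma_0$ with coordinates in $[0,1)$. Thus on this piece
$$
\psi(n)=\tilde\varphi(\tilde g(n)\tilde\Gamma)+O(1/M_1),
$$
where
$$
\tilde G=\gamma_0^{-1}G'\gamma_0,\quad \tilde\Gamma=\Gamma\cap\tilde G,\quad \tilde g=\gamma_0^{-1}g'\gamma_0,\quad \tilde\varphi(x\tilde\Gamma)=\varphi(\varepsilon_0\gamma_0x\Gamma).
$$
By the Claim at the end of [GT2, §2], the complexity of $\tilde G/\tilde\Gamma$ and the norm $\|\tilde\varphi\|_{\rm Lip}$ are at most $M_1^{O(1)}$, and $\tilde g$ is totally $M_1^{-cB_1+O(1)}$-equidistributed on $[N]$, with $c=c(d,s)>0$. Take $c_j=\int\tilde\varphi$, take $M$ to be a sufficiently large fixed power of $M_1$, and take $B_1$ large in terms of $B$.

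**Fact C** (Bombieri–Vinogradov; see [IK, Chapter 17]). *For $f\in\{\mu,\lambda\}$ put*
$$
\Delta(r)=\max_{y\le X}\max_{(b,r)=1}\Big|\sum_{\substack{n\le y\\ n\equiv b\ (\mathrm{mod}\ r)}}f(n)\Big|.
$$
*For every $A'>0$ there is $B'>0$ such that*
$$
\sum_{r\le X^{1/2}(\log X)^{-B'}}\Delta(r)\ll_{A'}X(\log X)^{-A'}.
$$

**Fact D** (upper bound sieve [HR, Theorem 2.2]). *If one residue class is removed modulo each prime in a set $\mathcal P\subset[N^{1/2}]$, then $O\big(N\prod_{p\in\mathcal P}(1-1/p)\big)$ elements of $[N]$ remain.*

## 3. Most dilates of minor sequences are nearly orthogonal

**Lemma 1.** *There is $C=C(s)$ with the following property. Let $1\le i\le s$, $H\ge2$, $K\ge1$, $U\ge H^{10}$ and $\alpha,\theta\in\mathbb R$. Suppose that $h_U(\alpha k^i+\theta)\le H$ for at least $K/H$ values $k\in[K]$. If $K\ge H^C$ or $\theta=0$, then $h_{UK^i}(\alpha)\le H^{O(1)}$.*

*Proof.* By pigeonholing, there are $r\le H$ and $S\subset[K]$ with $|S|\ge K/H^2$ such that
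$$
\|r(\alpha k^i+\theta)\|\le H/U\qquad(k\in S).
$$
If $\theta=0$ and $K<H^C$, the denominator $rk^i$, for any $k\in S$, gives $h_{UK^i}(\alpha)\le2HK^i$, which suffices. So assume $K\ge H^C$.

The function $\max(0,1-4H^2\|x\|)$ has integral $1/(4H^2)$ on $\mathbb R/\mathbb Z$. Its average along $r(\alpha k^i+\theta)$, $k\in[K]$, is at least $1/(2H^2)$. Hence Fact A(i) for $\mathbb R/\mathbb Z$ gives a positive multiple $r_1\le H^{O(1)}$ of $r$ and a real $\beta$ with
$$
r_1\alpha\equiv\beta\pmod 1,\qquad|\beta|\le H^{O(1)}K^{-i}.
$$

The numbers $\beta k^i+r_1\theta$, $k\in S$, lie in an interval of length $H^{O(1)}$, and each is within $r_1H/U$ of an integer. So at least $K/H^{O(1)}$ of them have the same nearest integer. If $C$ is large enough, two of the corresponding values of $k$ satisfy $k_1-k_2\ge K/H^{O(1)}$. Then
$$
|\beta|(k_1-k_2)^i\le|\beta|(k_1^i-k_2^i)\le2r_1H/U.
$$
Thus $UK^i\|r_1\alpha\|\le H^{O(1)}$. ∎

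**Lemma 2.** *There is $B=B(d,s)\ge20$ with the following property. Let $M,Q\ge2$, $K,T\ge M^B$ and $N=KQT$. For each $q$ in a set $\mathcal Q$ of integers in $[Q,2Q)$, let $u_q$ be $(M,B)$-minor on $[N]$. Call a quadruple $(k,k',q,q')$, with $k,k'\sim K$ and $q,q'\in\mathcal Q$, bad if*
$$
\Big|\sum_{n\in[2T]}u_q(kq'n+b)\,\overline{u_{q'}(k'qn+b')}\Big|\ge\frac T{M^{20}} \tag{3}
$$
*for some integers $b,b'\in[-N,N]$. Then at most $K^2Q^2/M^{20}$ quadruples are bad.*

*Proof.* Suppose there are more. We shall choose a large constant $E$, and then choose $B$ large in terms of $E$. No exponent written $O(1)$ below depends on $E$ or $B$.

*Step 1: an obstruction.* Write $u_q(n)=1_{P_q}(n)\varphi_q(g_q(n)\Gamma_q)$. For each bad quadruple, fix $b,b'$ satisfying (3). That sum is the sum, over a subprogression of $[2T]$, of the mean-zero function $\varphi_q\otimes\overline{\varphi_{q'}}$ along the polynomial sequence
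$$
n\longmapsto\big(g_q(kq'n+b),\ g_{q'}(k'qn+b')\big).
$$
The subprogression has length at least $T/(4M^{20})$. Merging the two Mal'cev bases gives an $M$-rational basis for the product nilmanifold, for which the function has Lipschitz norm $M^{O(1)}$. So the sequence is not totally $M^{-O(1)}$-equidistributed on $[2T]$.

Apply Fact A(i), with $2d$ in place of $d$. We get horizontal characters $\eta$ of $G_q$ and $\eta'$ of $G_{q'}$, not both zero, with $|\eta|,|\eta'|\le M^{O(1)}$ and the following property. If
$$
\eta(g_q(n))=\sum_j\alpha_jn^j,\qquad\eta'(g_{q'}(n))=\sum_j\alpha'_jn^j,
$$
then for $1\le i\le s$,
$$
h_{T^i}\bigg(\sum_{j=i}^s\binom ji\Big(\alpha_j(kq')^ib^{j-i}+\alpha_j'(k'q)^i(b')^{j-i}\Big)\bigg)\le M^{O(1)}. \tag{4}
$$

*Step 2: one coefficient.* Put $H_{s+1}=M$ and $H_j=H_{j+1}^E$ for $1\le j\le s$. Let $i\in[s]$ be the largest index such that
$$
\max\big(h_{N^i}(\alpha_i),\,h_{N^i}(\alpha_i')\big)>H_i.
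$$
Such an index exists. Otherwise $g_q$ or $g_{q'}$ would be $H_1^{O(1)}$-obstructed on $[N]$, which contradicts Fact A(ii) when $B$ is large in terms of $E$.

By pigeonholing, keep at least $K^2Q^2/M^{O(1)}$ bad quadruples that share the index $i$ and the two integer vectors representing $\eta$ and $\eta'$. For these quadruples, $\alpha_i$ depends only on $q$, and $\alpha_i'$ depends only on $q'$. Put $H=H_{i+1}\ge M$. By the symmetry between primed and unprimed variables, we may discard at most half of the quadruples and assume that all the others satisfy
$$
h_{N^i}(\alpha_i)>H^E. \tag{5}
$$

For $j>i$, maximality of $i$ gives $h_{N^j}(\alpha_j),h_{N^j}(\alpha_j')\le H$. In (4), each of these coefficients is multiplied by an integer $m$ with
$$
|m|T^i\ll(KQT)^iN^{j-i}=N^j.
$$
By (2), each such term has $h_{T^i}\ll H$. Removing these terms by (1), we obtain
$$
h_{T^i}\big(\alpha_i(kq')^i+\alpha_i'(k'q)^i\big)\le H^{O(1)}. \tag{6}
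$$
The shifts $b,b'$ have disappeared.

*Step 3: vary $k$, then $q'$.* By averaging, we can fix $q$ and $k'$ so that at least $Q/H^{O(1)}$ values of $q'$ each occur in a retained quadruple with at least $K/H^{O(1)}$ values of $k$. For each such $q'$, the second term of (6) does not depend on $k$. Lemma 1, in the variable $k\in[2K]$, gives
$$
h_{(KT)^i}\big(\alpha_i(q')^i\big)\le H^{O(1)}.
$$
Since $q$ is fixed, so is $\alpha_i$. Lemma 1, now in the variable $q'\in[2Q]$ and with $\theta=0$, gives
$$
h_{N^i}(\alpha_i)\le H^{O(1)}.
$$
The size conditions in these two applications only require $K,T\ge H^{O(1)}$. This holds for $B$ large in terms of $E$, because $H\le M^{E^s}$. Choosing $E$ larger than the exponent in the last display contradicts (5). ∎

From now on, $B$ is the constant of Lemma 2.

## 4. The bilinear estimate

**Lemma 3.** *Let $M,Q,K,T,N,\mathcal Q$ and $u_q$ be as in Lemma 2. Put $X=QN$, and assume $M\ge\log X$. For $q\in\mathcal Q$, let $0\le a_q<q$ with $(a_q,q)=1$. Define $F_q(qm+a_q)=u_q(m)$, with $F_q=0$ off the class $a_q\bmod q$, and assume that $F_q$ is supported on $[X]$. Then, for any complex numbers with $|x_k|,|y_\ell|\le1$,*
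$$
\Sigma:=\sum_{q\in\mathcal Q}\Big|\sum_{k\sim K}\sum_{\ell\ge1}x_ky_\ell F_q(k\ell)\Big|\ll\frac X{M^5}.
$$

*Proof.* Replace the absolute values by unimodular coefficients, and apply Cauchy–Schwarz in $\ell\le X/K$. This gives
$$
\Sigma^2\le\frac XK\sum_{k,k'\sim K}\ \sum_{q,q'\in\mathcal Q}\Big|\sum_{\ell\ge1} F_q(k\ell)\overline{F_{q'}(k'\ell)}\Big|. \tag{7}
$$
Put $w=(q,q')$. A nonzero term requires
$$
k\ell\equiv a_q\pmod q,\qquad k'\ell\equiv a_{q'}\pmod{q'}. \tag{8}
$$
Both classes are reduced, so (8) confines $\ell$ to at most one class modulo $[q,q']$, and hence to at most $w$ classes modulo $qq'$.

On each such class write $\ell=qq'n+c$, with $-qq'<c\le0$. Since $X/K=Q^2T$, only $n\in[2T]$ contribute. The class therefore contributes exactly the sum in (3), with
$$
b=\frac{kc-a_q}q,\qquad b'=\frac{k'c-a_{q'}}{q'},\qquad |b|,|b'|\le4KQ+1\le N.
$$
In particular, the inner sum in (7) is always $O(wT)$. Put $D=M^{10}$.

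*Pairs with $w\le D$.* A quadruple that is not bad contributes at most $D\cdot T/D^2$. By Lemma 2 there are at most $K^2Q^2/D^2$ bad quadruples, and each contributes $O(DT)$. The total is $O(K^2Q^2T/D)$.

*Pairs with $w>D$.* The congruences (8) imply
$$
ka_{q'}\equiv kk'\ell\equiv k'a_q\pmod w.
$$
Given $q,q',k'$, this leaves at most $K/w+1$ values of $k$. At most $(2Q/w)^2$ pairs $q,q'$ have greatest common divisor $w$. So the total is
$$
\ll\sum_{D<w<2Q}\frac{Q^2}{w^2}\cdot K\Big(\frac Kw+1\Big)\cdot wT
\ll K^2Q^2T\Big(\frac1D+\frac{\log X}K\Big)\ll\frac{K^2Q^2T}D.
$$

Since $K^2Q^2T=KX$, (7) gives $\Sigma^2\ll X^2/D$. ∎

## 5. Proof of the theorem

Implied constants may now also depend on $A$. Put
$$
L=\log X,\qquad N=X/Q,\qquad R=X/Q^2,\qquad Z=R^{1/2}.
$$
We may assume that $X$ is large and that $R\ge L^{C_1}$, for a large constant $C_1=C_1(A,d,s)$. Otherwise the trivial bound $|S_q|\le N+1$ suffices.

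**Decomposing $\psi_q$.** Apply Fact B to each $\psi_q$ on $[N]$, with $M_0=L^A$. We obtain $M_q$, $P_{q,j}$, $c_{q,j}$ and $u_{q,j}$. Choose $Y=L^{C_0A}$, with $C_0=C_0(d,s)$ so large that $M_q^B\le Y$ for every $q$. For large $C_1$ we have $Y<Z$.

Restrict each $P_{q,j}$ and $u_{q,j}$ to the interval $\{m\ge1:qm+a_q\le X\}\subset[N]$. The $u_{q,j}$ remain minor sequences. On this interval,
$$
\psi_q=\psi_q^{\rm maj}+\psi_q^{\rm min}+O(1/L),\qquad
\psi_q^{\rm maj}=\sum_jc_{q,j}1_{P_{q,j}},\qquad\psi_q^{\rm min}=\sum_ju_{q,j}.
$$
The supports of the $u_{q,j}$ are disjoint, so $|\psi_q^{\rm min}|\le2$.

**Approximating $f$.** Let $\omega(n)$ count the distinct prime factors of $n$ in $[Y,Z)$, and define
$$
f^\sharp(n)=\sum_{\substack{p\ell=n\\ Y\le p<Z}}f(p)\,\frac{f(\ell)}{1+\omega(\ell)},
$$
where $p$ runs over primes. There are $\omega(n)$ terms, and $1+\omega(n/p)\ge\omega(n)$, so $|f^\sharp|\le1$. Moreover, $f^\sharp(n)=f(n)$ unless $\omega(n)=0$ or $p^2\mid n$ for some $p\in[Y,Z)$.

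No prime factor of $q$ divides $qm+a_q$. By Fact D and Mertens' theorem, the number of $m\in[N]$ with $f^\sharp(qm+a_q)\ne f(qm+a_q)$ is therefore
$$
\ll N\prod_{\substack{Y\le p<Z\\p\nmid q}}\Big(1-\frac1p\Big)+\sum_{Y\le p<Z}\Big(\frac N{p^2}+1\Big)\ll N\frac{\log Y}{\log Z}\ll N\frac{\log L}{\log R}.
$$
Here we used $\sum_{p\mid q,\,p\ge Y}1/p\ll L/Y\le1$ and $Z\le N^{1/2}\ll N/L$. The term $m=0$ of $S_q$ is $O(1)$. Hence, for every $q\sim Q$,
$$
S_q=S_q^{\rm maj}+S_q^{\rm min}+O\Big(N\frac{\log L}{\log R}\Big), \tag{9}
$$
where
$$
S_q^{\rm maj}=\sum_{m\ge1}f(qm+a_q)\psi_q^{\rm maj}(m),\qquad
S_q^{\rm min}=\sum_{m\ge1}f^\sharp(qm+a_q)\psi_q^{\rm min}(m).
$$

**The major term.** The sum of $f(qm+a_q)$ over a nonempty $P_{q,j}$ is a sum of $f(n)$ over the integers $n\equiv b\pmod{qt}$ in a subinterval of $[X]$, where $t\le Y$ and $(b,q)=1$. Put $v=(b,qt)$, which divides $t$, and write $n=vn'$. Then $n'$ lies in a reduced class modulo $qt/v$.

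For $f=\lambda$, the sum has absolute value at most $2\Delta(qt/v)$. For $f=\mu$, use $\mu(vn')=\mu(v)\mu(n')1_{(n',v)=1}$. The conditions on $n'$ then define at most $v$ reduced classes modulo $qt$, which gives the bound $2v\Delta(qt)$.

There are at most $Y$ progressions $P_{q,j}$, so in both cases $|S_q^{\rm maj}|\le2Y^2\sum_{t\le Y}\Delta(qt)$. Since $2QY=2YX^{1/2}R^{-1/2}$, Fact C gives, for large $C_1$,
$$
\sum_{q\sim Q}|S_q^{\rm maj}|\le2Y^3\sum_{r\le2QY}\Delta(r)\ll XL^{-A-2}. \tag{10}
$$

**The minor term.** Split the primes in the definition of $f^\sharp$ into $O(L)$ dyadic ranges $p\sim K$, with $Y\le K<Z$. Fix such a $K$, a value $M$ taken by the $M_q$, and an index $j\le M$. Apply Lemma 3 with
$$
\mathcal Q=\{q\sim Q:M_q=M\},\qquad u_q=u_{q,j},\qquad T=R/K,
$$
and with coefficients
$$
x_k=f(k)1_{k\text{ prime},\,k<Z},\qquad y_\ell=\frac{f(\ell)}{1+\omega(\ell)}.
$$
The hypotheses hold because $KQT=N$, $K,T\ge Y\ge M^B$ and $M\ge L$. Summing over $K$, $j$ and $M$, we get
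$$
\sum_{q\sim Q}|S_q^{\rm min}|\ll L\sum_{M\ge L^A}M\cdot\frac X{M^5}\ll XL^{1-3A}\le XL^{-A-2}. \tag{11}
$$

**Conclusion.** By (10), (11) and Markov's inequality, the number of $q\sim Q$ with $|S_q^{\rm maj}|+|S_q^{\rm min}|>N/L$ is $O(QL^{-A-1})$. This is at most $QL^{-A}$, since $X$ is large. For every other $q\sim Q$, (9) gives
$$
S_q\ll N\frac{\log L}{\log R}=\frac XQ\cdot\frac{\log\log X}{\log(X/Q^2)}.
$$
This proves the theorem. ∎
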